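# Bandwidth Sharing with Correlated Users: The Exact Price-of-Anarchy of Proportional Allocation

Claude

*Autonomous unpublished manuscript*

## Abstract

The known efficiency guarantees for the proportional allocation (Kelly) mechanism require the users' utilities to be either *commonly known* or *independent*. Yet demands in a network often rise and fall together. In this paper, we study $N$ strategic users who share one link and whose private concave utilities are *arbitrarily correlated*. Caragiannis and Voudouris asked for the *Price-of-Anarchy* (PoA) in this setting, where neither a constant guarantee nor a counterexample was known. We show that the worst-case efficiency of a Bayes–Nash equilibrium is exactly $2/(1+\sqrt N)$ for every $N\ge3$. The worst case is approached with *linear* utilities and symmetric, monotone, pure strategies. We then show that the leading term $2/\sqrt N$ is unchanged for coarse correlated equilibria, and that no symmetric, scale-free, concave allocation rule in which users pay their bids can improve it. For example, with 100 users the efficiency can be as low as about 18%. This contrasts with the guarantees of 75% for known utilities and 50% for independent utilities, which hold for any number of users.

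## I. Introduction

In the mechanism of Kelly [1], each user of a link submits a payment and receives a proportional share of the capacity. Johari and Tsitsiklis [2] proved that price anticipating users retain at least $3/4$ of the optimal aggregate utility when their utilities are commonly known. In practice, a user knows only its own utility. That utility is also informative about the others, since a single event can raise the demand of many users at once. This raises two questions: (a) *How inefficient can an equilibrium be when private utilities are correlated?* (b) *Can a different allocation rule prevent the loss?*

For *independent* utilities, Syrgkanis and Tardos [3] obtained a guarantee of $2-\sqrt3$, which Caragiannis and Voudouris [4] improved to $1/2$. Christodoulou *et al.* [5] studied the extension to several resources. Other allocation and payment rules have been analyzed under complete information, e.g., by Sanghavi and Hajek [6] and recently by Caragiannis *et al.* [7]. Question (a) is posed as an open problem in [4, Section 5]. The authors note that their proof needs independence and that they could not find an example with non-constant PoA. Their worst Bayesian example, which concerns coarse correlated equilibria, has efficiency about $0.7154$. We know of no later published solution.

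The effect of correlation is better understood for indivisible items. The single-item first-price auction keeps a guarantee of $1-1/e$ [3], [8]. Simultaneous auctions can lose a polynomial factor in examples with many items [9], [10]. Chi *et al.* [11] found inefficient equilibria in all-pay auctions with affiliated binary signals. These results do not determine the PoA for one divisible link.

Our starting point is the method that Mohsenian-Rad *et al.* [12], building on Johari and Tsitsiklis, applied to network coding games. One fixes an equilibrium, reads the slopes of linear utilities from the best response conditions, and argues that linear utilities are the worst case. This method is known not to extend directly to random rates [4], because a random rate has no single tangent. We replace the tangent with a mixture of *capped linear* utilities and bound the effect of the cap separately. We also use three ideas from other work. Weighting first-order conditions by multipliers is in the spirit of local smoothness [13]. Deviations that depend only on a user's own utility follow [14]. Our worst-case prior is a chain of overlapping types, as in the electronic mail game [15].

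We make the following contributions:

- *Exact PoA*: For every $N\ge3$, the PoA with correlated concave utilities is $2/(1+\sqrt N)$. In particular, no constant guarantee exists.
- *Worst-case utilities*: Linear utilities are the worst case, even though the equilibrium rates are random.
- *Coarse correlated equilibria*: For this larger class of outcomes, the PoA is $2/\sqrt N-\Theta(1/N)$.
- *Other allocation rules*: No symmetric, scale-free, concave pay-your-bid rule improves on the PoA of proportional allocation by $1/N$ or more.

Table I compares these results with earlier ones.

**Table I. Summary of results**

| Utilities | Allocation rule | Equilibrium | PoA | Source |
|---|---|---|---|---|
| Known | Proportional | Nash | $3/4$ (over all $N$) | [2] |
| Independent | Proportional | Bayes–Nash | $\ge 1/2$ | [4] |
| Correlated | Proportional | Bayes–Nash | $2/(1+\sqrt N)$ for $N\ge3$ | Theorem 3 |
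| Correlated | Proportional | Coarse correlated | $2/\sqrt N-\Theta(1/N)$ | Theorem 4 |
| Correlated | Any rule in Assumption 3 | Bayes–Nash | $\le 2/\sqrt N-1/N$ | Theorem 5 |

Section II recalls the model and the benchmarks. Section III derives the exact PoA. Section IV treats coarse correlated equilibria and other allocation rules, and Section V concludes. All proofs are in the Appendix.

## II. Background: Resource Allocation Game with Known or Independent Utilities

Users $1,\dots,N$ share a link of unit capacity, where $N\ge2$.

**Assumption 1 (Utility Functions).** Each utility function $U_n:[0,1]\to[0,\infty)$ is continuous, concave and non-decreasing, with $U_n(0)=0$.

Differentiability is not required. The normalization is harmless, since adding non-negative constants to the utilities preserves the equilibria and cannot lower their efficiency.

**Problem 1 (Aggregate Utility Maximization).**
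$$\text{maximize }\ \sum_{n=1}^N U_n(z_n)\qquad\text{subject to }\ \sum_{n=1}^N z_n=1,\quad z_n\ge0 .$$

**Game 1 (Proportional Allocation).**

- *Players*: Users $1,\dots,N$.
- *Strategies*: Bids $w_n\ge0$, with total $B=\sum_n w_n$.
- *Payoffs*: $U_n(x_n)-w_n$, where $x_n=w_n/B$ if $w_n>0$ and $x_n=0$ otherwise.

The following benchmarks are not used in our proofs.

**Theorem 1.** (a) [2] For commonly known, strictly increasing, continuously differentiable concave utilities, the Nash equilibrium of Game 1 achieves at least $3/4$ of the optimal value of Problem 1. This constant is tight as $N\to\infty$.

(b) [4] For independent private utilities, every Bayes–Nash equilibrium achieves at least $1/2$ of the expected optimal value.

## III. Resource Allocation Game with Correlated Utilities: The Case of Bayes–Nash Equilibria

### A. Problem Formulation

**Assumption 2 (Correlated Types).** User $n$ observes a type $\theta_n$ in a standard Borel space. The type measurably determines a function $U_n$ satisfying Assumption 1. The joint distribution of the types, called the *prior*, is arbitrary subject to $0<\mathbb E[\max_n U_n(1)]<\infty$.

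**Game 2 (Proportional Allocation with Correlated Utilities).**

- *Players*: Users $1,\dots,N$.
- *Strategies*: Measurable bid functions $w_n=w_n(\theta_n)\ge0$.
- *Payoffs*: $\mathbb E[U_n(x_n)-w_n\mid\theta_n]$.

In a *Bayes–Nash equilibrium*, almost every type of every user maximizes its payoff. A type may include random coins or a mediator's recommendation, so mixed and correlated play are covered.

**Definition 1.** Let $(z_1,\dots,z_N)$ be a measurable optimal solution of Problem 1 for the realized utilities. The *efficiency* of an equilibrium is
$$\mathbb E\Big[\sum_n U_n(x_n)\Big]\Big/\,\mathbb E\Big[\sum_n U_n(z_n)\Big].$$

**Definition 2.** $\mathrm{PoA}_N$ is the infimum of the efficiency over all $N$-user priors satisfying Assumption 2 and all their Bayes–Nash equilibria.

### B. Users' Best Responses

Fix a user and its type, and drop the index $n$. Its utility $U$ and its bid $w$ are now deterministic. The total bid $\Gamma$ of the other users, the sum $B=w+\Gamma$, the rate $x$ and the optimal rate $z$ are random. Expectations in Sections III-B and III-C are conditional on the type. Equilibrium bids satisfy $w_n\le U_n(1)$, so we may assume $\mathbb E[B]<\infty$. We write $U'_-$ and $U'_+$ for the one-sided derivatives of $U$.

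**Proposition 1.** Suppose that $w$ is a best response.

(a) If $w>0$, then for some $\lambda\in[0,1]$,
$$w=\mathbb E\big[\big(\lambda U'_-(x)+(1-\lambda)U'_+(x)\big)\,x(1-x)\big],\tag{1}$$
where the integrand is zero at $x=1$.

(b) If $w=0$ and $U\not\equiv0$, then $\Gamma>0$ almost surely, $\gamma=U'_+(0)$ is finite, and $\gamma\,\mathbb E[1/\Gamma]\le1$.

Appendix A contains the proof.

If $x$ were deterministic, then (1) would let us replace $U$ by a linear function, as in [2], [12]. Here we use instead the standard representation
$$U(x)=\int_{(0,1]}\min(x,\kappa)\,d\nu(\kappa).\tag{2}$$
The non-negative measure $\nu$ satisfies $\nu((x,1])=U'_+(x)$ and $\nu([x,1])=U'_-(x)$ for $0<x<1$. Since (1) is linear in $U$, each cap $\kappa$ accounts for a definite part of the bid. We can therefore treat the caps one at a time.

### C. From Linear to Concave Utilities

The following constants are used throughout:
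$$s=\sqrt N,\quad p=\frac1s,\quad q=\frac1{s(s+1)},\quad \rho=2(p-q)=\frac2{s+1},\quad \beta=q(2-p-2q).$$
In the worst case, one user will receive rate $p$ and every other user rate $q$. We have
$$p+(N-1)q=1,\qquad p^2+(N-1)q^2=2q,\qquad p^2=q(1+p).\tag{3}$$
Define $R(z)=q^2+(p^2-q^2)z$. By (3), every feasible solution of Problem 1 satisfies
$$\sum_{n=1}^N R(z_n)=2q.\tag{4}$$

We begin with linear utilities. Let
$$A_z=y(x-\rho z)+R(z)-2qx,\qquad \Delta=y(1-x)-\beta .$$

**Proposition 2.** Let $N\ge3$.

(a) For every $k\ge0$ there is a real number $e(k)$, with $e(0)\ge0$, such that
$$A_z+e(k)\,y\,\Delta\ge0\tag{5}$$
whenever $z\in[0,1]$, $y>0$ and $x=ky\le1$.

(b) Let $(x,z)\in(0,1]\times[0,1]$ be random with $\mathbb E[1/x]<\infty$, and let $\sigma=\mathbb E[x(1-x)]$. Then
$$\beta\,\mathbb E[x-\rho z]+\sigma\,\mathbb E\big[R(z)/x-2q\big]\ge0.\tag{6}$$

Appendix B contains the proof. For a user with slope $\gamma$, one should think of $y=\beta\gamma/B$ and $k=w/(\beta\gamma)$. Then $\Delta/\beta$ is the user's marginal payoff. The multiplier $e(k)$ depends only on what the user knows, so the last term of (5) can be averaged out under any beliefs.

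The next result shows that a cap does not break (6).

**Proposition 3.** Let $N\ge3$ and $\kappa\in(0,1]$. Let $(x,z)$ be as in Proposition 2(b). Let $\chi\in[0,1]$ be a random variable with $\chi=1$ when $x<\kappa$ and $\chi=0$ when $x>\kappa$. Put $\sigma=\mathbb E[\chi x(1-x)]$. Then
$$\beta\,\mathbb E\big[\min(x,\kappa)-\rho\min(z,\kappa)\big]+\sigma\,\mathbb E\big[R(z)/x-2q\big]\ge0.\tag{7}$$

The proof, in Appendix C, reduces the user's beliefs to two states. It then moves the cap to an extreme position, where the user is either linear or always saturated. Integrating (7) over the caps gives our main inequality.

**Theorem 2.** Let $N\ge3$, and let $w$ be a best response of a user whose utility satisfies Assumption 1. For any joint distribution of $\Gamma$ and $z\in[0,1]$ with $\mathbb E[B]<\infty$,
$$\beta\,\mathbb E[U(x)]+\mathbb E[R(z)B]\ \ge\ \beta\rho\,\mathbb E[U(z)]+2qw.\tag{8}$$

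Appendix D contains the proof. By (4), the terms $R(z)B$ and $2qw$ cancel when we sum over the users. The cancellation holds in every realization, which is why independence is not needed.

### D. Bayes–Nash Equilibrium and Price-of-Anarchy

To match (8), we choose the bids first and obtain the slopes from (1). For $K>1$ and an integer $L\ge2$, the *ladder prior* is generated as follows:

1. Draw a level $\ell\in\{1,\dots,L\}$ with probability proportional to $K^{-\ell}$.
2. Give type $\ell$ to one uniformly random user, and type $\ell-1$ to all the others.

A user of type $j$ has utility $\gamma_jx$.

**Proposition 4.** Let $N\ge3$ and $K=s+1$, and set
$$\gamma_0=\frac1{q(1-q)},\qquad \gamma_j=\frac{K^j}{\beta}\quad(1\le j<L),\qquad \gamma_L=\frac{K^L}{p(1-p)}.$$
These slopes are strictly increasing. The strategies in which type $j$ bids $K^j$ form a Bayes–Nash equilibrium, whose efficiency is
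$$\frac{(L-1)\rho+\beta\Big(\frac{1-p}{p(1-q)}+\frac1{1-p}\Big)}{L-1+\frac{\beta}{p(1-p)}}.\tag{9}$$

**Theorem 3.** For every $N\ge3$,
$$\mathrm{PoA}_N=\frac{2}{1+\sqrt N}.$$
The value is unchanged if we allow only linear utilities, finite symmetric priors in which a type is just a slope, and symmetric pure strategies that increase with the slope.

Both results are proved in Appendix E.

The loss has a simple cause. A user of an intermediate type does not know whether it is the strongest user at its own level or one of many weak users at the next level. The second event has probability $1-1/\sqrt N$, and the bid is paid in both events. The user therefore bids cautiously and receives only $1/\sqrt N$ of the link when it should receive all of it.

A long ladder is needed only for the exact constant. With $L=2$, i.e., three types, (9) is already $(4+o(1))/\sqrt N$. Theorem 3 also shows that the guarantee of $3/4$ fails for all $N\ge3$, and that the guarantee of $1/2$ fails for all $N\ge10$.

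We have not determined $\mathrm{PoA}_2$. Adding a third user with zero utility shows that $\mathrm{PoA}_2\ge\sqrt3-1$.

## IV. Resource Allocation Game with Correlated Utilities: Coarse Correlated Equilibria and Other Allocation Rules

### A. Coarse Correlated Equilibria

Users who learn from repeated play need not reach a Bayes–Nash equilibrium (cf. [16]). A *coarse correlated equilibrium* is a joint distribution of types and bids with two properties. The types follow the prior, and no user can raise its expected payoff by replacing its bid with a function of its own type. Let $\mathrm{PoA}^{\mathrm c}_N$ be the infimum of the efficiency over these outcomes.

**Theorem 4.** For every $N\ge3$,
$$\frac2{\sqrt N}-\frac3N+\frac1{N^2}\ \le\ \mathrm{PoA}^{\mathrm c}_N\ \le\ \frac2{1+\sqrt N}.$$

The proof, in Appendix F, uses only the deviation in which user $n$ bids $(2/N-1/N^2)\,U_n(1)$. This bid requires no knowledge of the prior. Both bounds have the form $2/\sqrt N-\Theta(1/N)$, but we do not determine the exact value between them.

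### B. Other Allocation Rules

Under complete information, changing the allocation rule can improve the PoA [6]. We consider essentially the class of rules studied there. Users still pay their bids, but user $n$ receives rate $\tau_n(w_1,\dots,w_N)$.

**Assumption 3 (Allocation Rules).** The rates are non-negative and sum to at most one. The rule is symmetric in the users and is unchanged when all bids are multiplied by a positive constant. When the other bids are positive, $\tau_n$ is concave in $w_n\ge0$, vanishes at $w_n=0$, and has a positive derivative for $w_n>0$.

**Theorem 5.** For every $N\ge2$ and every rule satisfying Assumption 3, the worst-case efficiency of a Bayes–Nash equilibrium with correlated linear utilities is at most
$$\frac2{\sqrt N}-\frac1N .$$

Appendix G contains the proof. For $N\ge3$, this bound exceeds $\mathrm{PoA}_N$ by $(s-1)/(s^2(s+1))<1/N$. Proportional allocation is therefore asymptotically optimal in this class, including the leading constant.

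## V. Conclusion

With correlated private utilities, proportional allocation guarantees exactly a fraction $2/(1+\sqrt N)$ of the optimal aggregate utility for every $N\ge3$. This answers the question of [4] for correlated valuations. Linear utilities remain the worst case, although the tangent argument no longer applies. The leading term is the same for coarse correlated equilibria and cannot be improved by any rule satisfying Assumption 3. A constant guarantee thus requires leaving that class, for example by letting payments depend on the allocated rates. The exact value for two users and the second-order term in Theorem 4 remain open.

## Appendix

### A. Proof of Proposition 1

Part (a): For each $\Gamma$, the function $v\mapsto U(v/(v+\Gamma))$ is concave, non-decreasing and bounded by $U(1)$ on $v>0$. Its difference quotients near $v=w$ are therefore bounded uniformly in $\Gamma$. Its one-sided derivatives at $w$ are $U'_\pm(x)x(1-x)/w$. By optimality and dominated convergence,
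$$\mathbb E[U'_+(x)x(1-x)]\le w\le\mathbb E[U'_-(x)x(1-x)].$$
A suitable convex combination gives (1).

Part (b): The payoff of a zero bid is zero, so $\mathbb E[U(v/(v+\Gamma))]/v\le1$ for all $v>0$. Since $U(1)>0$, letting $v\downarrow0$ shows that $\Pr(\Gamma=0)=0$. Monotone convergence then gives $\gamma\,\mathbb E[1/\Gamma]\le1$, which also shows that $\gamma$ is finite. ∎

### B. Proof of Proposition 2

Let $c=1/(1-p-q)=s(s+1)/(s^2-2)$. For $N\ge3$,
$$cq=\frac1{N-2}\le1,\qquad c(p-q)^2=\frac{Nq}{N-2}\le3q,\qquad cp^2=\frac{(s+1)^2q}{s^2-2}\le8q.\tag{10}$$
Since $c\beta=2q+cpq$ and $c-1=c(p+q)$, every real $t$ satisfies
$$2q-t+c\big(t(1-t)-\beta\big)=c(t-q)(p-t).\tag{11}$$

Part (a): The left side of (5) is affine in $z$, so it suffices to take $z\in\{0,1\}$. Let $(r,r')=(q,p)$ if $z=0$, and $(r,r')=(p,q)$ if $z=1$. Put $d=y-x$. Expanding and using (11) at $t=y$, we obtain
$$A_z=(y-r)^2+d(2q-y),\tag{12}$$
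$$A_z+cd\Delta=(y-r)^2-cd(y-r)(y-r')+cyd^2.\tag{13}$$

*Case I) $k\ge1$.* Choose $e(k)=c(1-k)$, so that $e(k)y=cd$ and $d\le0$. If $y\notin[q,p]$, all three terms on the right of (13) are non-negative. If $y\in[q,p]$, then $c(y-r')^2\le3q\le4y$ by (10). The right side of (13) is then a positive semidefinite quadratic form in $(y-r,d)$.

*Case II) $0\le k<1$.* Put $j=1-k$, so that $d=jy>0$. Choose $e(k)=\min(e_1,e_2)$, where
$$e_1=\frac{cj}{1+2cqj},\qquad e_2=\frac{1-\rho-(2q-p^2)k}{\beta}\ \ge\ \frac{(1-p)^2}{\beta}.$$
The last inequality uses $2q\ge p^2$. Both numbers are positive, and
$$(1+2cqj)(A_z+e_1y\Delta)=(A_z+cd\Delta)+2cq\,jA_z.\tag{14}$$
We establish three claims.

*Claim 1: If $y\le p+q$, then $A_z+e_1y\Delta\ge0$ for $z\in\{0,1\}$.*

By (12), $jA_z\ge d^2(2q/y-1)$. By (13), the right side of (14) is therefore at least
$$(y-r)^2-cd(y-r)(y-r')+cd^2\big(y-2q+4q^2/y\big).$$
We have $y-2q+4q^2/y\ge2q$ and $|y-r'|\le p$. Since $cp^2\le8q$, this form is positive semidefinite.

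*Claim 2: $A_1+e_2y\Delta\ge0$.*

The definition of $e_2$ gives $A_1-\beta e_2y=(1-x)(p^2-y)$. Hence
$$A_1+e_2y\Delta=(1-x)(p^2-y+e_2y^2).$$
This is non-negative if $4p^2e_2\ge1$, for which $4p^2(1-p)^2\ge\beta$ suffices. Since $\beta=p^2(1-p)(2+3p)/(1+p)^2$, we need $4(1-p^2)(1+p)\ge2+3p$. This follows from $p^2\le1/3$.

*Claim 3: If $y>p+q$ and $\Delta\ge0$, then $A_1+e_1y\Delta\ge0$.*

Write $A_1=(x-p)^2+d(x-\rho)$. The claim is immediate if $x\ge\rho$, so let $x<\rho$. Using (11) at $t=x$,
$$A_1+cd\Delta=(x-p)^2+d(x-p)\big(2-c(x-q)\big)+c(1-x)d^2 .$$
Also, $jA_1\ge-d^2(\rho-x)/(p+q)$. The right side of (14) is thus bounded below by a quadratic form in $(x-p,d)$, which is positive semidefinite if
$$\big(2-c(x-q)\big)^2\le4c\Big(1-x-\frac{2q(\rho-x)}{p+q}\Big).$$
Since $c-1=c(p+q)$, this condition is equivalent to
$$\frac{c(x-q)^2}{q}+\frac{8(\rho-x)}{p+q}\le\frac{4p}{q}=4(s+1).\tag{15}$$
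The left side is convex in $x$, so we check the endpoints of $[0,\rho]$. At $x=0$ it is at most $1+16s/(s+2)$, and (15) follows from $4s^2-5s+6>0$. At $x=\rho$ it equals $(2s-1)^2/(s^2-2)$, which is at most $8$ for $s\ge\sqrt3$. This proves the claim.

We now combine the claims.

- Let $\Delta\le0$ and $y\le p+q$. Then (5) follows from Claim 1 and $e(k)\le e_1$.
- Let $\Delta\le0$ and $y>p+q$. Then $A_0-A_1=(p-q)(2y-p-q)\ge0$, so (5) follows from Claim 2 and $e(k)\le e_2$.
- Let $\Delta>0$ and $z=0$. Then $A_0=xy-2qx+q^2\ge(x-q)^2$, and $e(k)>0$.
- Let $\Delta>0$ and $z=1$. If $e(k)=e_2$, use Claim 2. Otherwise, use Claim 1 or Claim 3.

Part (b): If $\sigma=0$, then $x=1$ almost surely and (6) is clear. Otherwise, apply (5) with $k=\sigma/\beta$ and $y=x/k$, and multiply by $\beta/y$:
$$\beta(x-\rho z)+\sigma\big(R(z)/x-2q\big)+\frac{\beta e(k)}{k}\big(x(1-x)-\sigma\big)\ge0 .$$
The last term has mean zero. ∎

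### C. Proof of Proposition 3

*Step 1 (Normalization).* Replace $\chi$ by a Bernoulli variable with the same conditional mean. Replace $z$ by $\min(z,\kappa)$. On the event $\chi=0$, where $x\ge\kappa$, replace $x$ by $1$. These changes preserve $\sigma$ and do not increase the left side of (7). We may thus assume that $z\le\kappa$, and that every outcome has either $\chi=1$ and $x\le\kappa$, or $\chi=0$ and $x=1$.

*Step 2 (Two outcomes suffice).* Put $S=\chi x(1-x)$ and
$$\Psi=\beta\big(\min(x,\kappa)-\rho z\big)+\sigma\big(R(z)/x-2q\big).$$
We must show that $\mathbb E[\Psi]\ge0$. Suppose that (7) holds for all normalized distributions with at most two outcomes. Then $\Psi\ge0$ at every outcome with $S=\sigma$. If $S(\omega)>\sigma>S(\omega')$, we can mix $\omega$ and $\omega'$ so that $S$ has mean $\sigma$. This gives
$$(\sigma-S(\omega'))\,\Psi(\omega)+(S(\omega)-\sigma)\,\Psi(\omega')\ge0 .$$
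Integrating over all such pairs yields $M\,\mathbb E[\Psi\,\mathbf 1\{S\ne\sigma\}]\ge0$, where $M=\mathbb E(S-\sigma)^+=\mathbb E(\sigma-S)^+$. If $M=0$, then $S=\sigma$ almost surely. In either case, $\mathbb E[\Psi]\ge0$.

*Step 3 (Moving the cap).* Consider a distribution with at most two outcomes. If $\chi=1$ at both, then (7) is (6). If $\chi=0$ at both, then $\sigma=0$ and (7) is clear.

In the remaining case, one outcome has probability $\pi\in(0,1)$, $\chi=1$, rate $x\le\kappa$ and $z=\kappa\zeta_1$. The other has $\chi=0$, rate $1$ and $z=\kappa\zeta_2$. Here $\zeta_1,\zeta_2\in[0,1]$. The left side of (7) is
$$G(\kappa)=\beta\big[\pi(x-\rho\kappa\zeta_1)+(1-\pi)\kappa(1-\rho\zeta_2)\big]+\pi x(1-x)\Big[\frac{\pi R(\kappa\zeta_1)}{x}+(1-\pi)R(\kappa\zeta_2)-2q\Big].$$
The function $G$ is affine, and $G(1)\ge0$ by (6). Since $\kappa\in[x,1]$, it remains to prove $G(x)\ge0$. With $u=\pi(1-x)$,
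$$\frac{G(x)}x=\beta+u\Big[q^2\Big(1+\frac ux\Big)-2q\Big]-\pi\zeta_1\big[\beta\rho-(p^2-q^2)u\big]-(1-\pi)\zeta_2\big[\beta\rho-(p^2-q^2)ux\big].$$
The bracket multiplying $\zeta_2$ is at least the bracket multiplying $\zeta_1$. Hence the minimum over $(\zeta_1,\zeta_2)$ is attained either at $(1,1)$ or at a point with $\zeta_1=0$. Put $m=\beta(1-\rho)$.

*Case I) $\zeta_1=\zeta_2=1$.* Let $a=R(x)/q$, which lies in $(q,1+p]$. Minimizing over $u$ gives
$$\frac{G(x)}x=m+u\Big[R(x)\Big(1+\frac ux\Big)-2q\Big]\ \ge\ m-\frac{x(2q-R(x))^2}{4R(x)}=m-\frac{(1-q/a)(2-a)^2}{4s(s+2)} .$$
The last equality uses $x=q(a-q)/(p^2-q^2)$ and $p^2-q^2=s(s+2)q^2$. Next,
$$\sqrt{1-q/a}\,(2-a)\le\Big(1-\frac q{2a}\Big)(2-a)=2+\frac q2-a-\frac qa\le2\Big(1-\frac{\sqrt q}2\Big)^2 .$$
Since $\sqrt q\ge2/(2s+1)$, it suffices to show that
$$m\ \ge\ \frac1{s(s+2)\big(1+\frac1{2s}\big)^4}.\tag{16}$$
For $N=3$, the left side exceeds $0.0566$ and the right side is below $0.0562$. For $N\ge4$, Bernoulli's inequality bounds the right side by $1/(s+2)^2$, while
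$$m(s+2)^2=(1-2q)^2\,\frac{2s+3}{s+1}.$$
This equals $28/27$ for $N=4$. For $N\ge5$ it exceeds $2(1-2q)^2>1$, because $q<0.139$. Thus (16) holds.

*Case II) $\zeta_1=0$.* Use $\zeta_2\le1$ and drop the non-negative term $(1-\pi)R(x\zeta_2)$ from $G(x)$. With $t=1/\pi\ge1$ and $\mu=\beta/q=2-p-2q$, we get
$$\frac{G(x)}{\pi qx}\ \ge\ F:=\mu(1-\rho)t+\mu\rho+\frac{q(1-x)}{xt}+2x-2 .$$

First let $N\ge6$. We have $q/(xt)+2x\ge2\sqrt{2q/t}\ge\sqrt{2q}\,(3-t)$ and $q/t\le q$. Therefore,
$$F\ \ge\ (t-1)\big[\mu(1-\rho)-\sqrt{2q}\,\big]+\big[2\sqrt{2q}-p-3q\big].$$
The first bracket increases with $N$, and at $N=6$ it exceeds $0.56-0.49$. The second is non-negative because $\sqrt{2q}\ge p\ge3q$.

Now let $N\in\{3,4,5\}$. The respective values of $m$ are at least $0.0566$, $0.0648$ and $0.0673$. Those of $\mu\rho$ are at least $0.732$, $0.777$ and $0.788$. Put $v=\sqrt{(1-x)/x}$. The AM–GM inequality applied to the two terms containing $t$ gives
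$$F\ \ge\ 2\sqrt m\,v+\frac2{1+v^2}+\mu\rho-2\ \ge\ 0.47v+\frac2{1+v^2}-1.27 .$$
If $v\le0.7$, then $2/(1+v^2)>1.34$ and $F\ge0$. If $v>0.7$, we use
$$8-(5-\sqrt3v)(1+v^2)=(v-\sqrt3)^2(\sqrt3v+1)\ge0 .$$
This gives $F\ge(0.47-\sqrt3/4)\,v-0.02>0$. ∎

### D. Proof of Theorem 2

*Case I) $w>0$.* Take $\lambda$ from (1). For each $\kappa$, define
$$\chi_\kappa=\mathbf 1\{x<\kappa\}+\lambda\mathbf 1\{x=\kappa\},\qquad \sigma_\kappa=\mathbb E[\chi_\kappa x(1-x)].$$
By (1) and (2), $\int\sigma_\kappa\,d\nu(\kappa)=w$. Since $\mathbb E[1/x]=\mathbb E[B]/w<\infty$, Proposition 3 gives
$$\beta\,\mathbb E[\min(x,\kappa)]+\sigma_\kappa\,\mathbb E[R(z)/x]\ \ge\ \beta\rho\,\mathbb E[\min(z,\kappa)]+2q\sigma_\kappa .$$
All terms are non-negative, so we can integrate against $\nu$ by Tonelli's theorem. Since $w/x=B$, the result is (8).

*Case II) $w=0$.* The claim is trivial if $U\equiv0$. Otherwise, take $\gamma$ from Proposition 1(b). Apply (5) with $k=x=0$ and $y=\beta\gamma/B$, and multiply by $B$:
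$$R(z)B-\beta\rho\gamma z+e(0)\,\beta^2\gamma\,(\gamma/B-1)\ge0 .$$
The last term has non-positive mean. Since $U(z)\le\gamma z$, we obtain (8). ∎

### E. Proofs of Proposition 4 and Theorem 3

We have $K=p/q$ and $K+N-1=1/q$. At every level, the high bidder therefore receives rate $p$ and each other user receives rate $q$.

A user of type $j$ with $1\le j<L$ is either the high bidder at level $j$ or a low bidder at level $j+1$. The odds are $1:(N-1)/K$, so the probabilities are $p$ and $1-p$. By (3), such a user has
$$\mathbb E[x(1-x)]=p^2(1-p)+(1-p)q(1-q)=\beta .$$
Type $0$ always receives rate $q$, and type $L$ always receives rate $p$. Thus $K^j=\gamma_j\,\mathbb E[x(1-x)]$ for every type, which is the first-order condition. The payoff is concave in the user's own bid, so all bids are best responses.

The slopes increase because $Kq(1-q)>2q>\beta$ and $K\beta\ge p>p(1-p)$.

Now give level $\ell$ the weight $K^{-\ell}$. At equilibrium, the high bidder contributes $p/\beta$ at each level $\ell<L$, and $1/(1-p)$ at level $L$. The low bidders together contribute $(1-p)/(K\beta)$ at each level $\ell>1$, and $(1-p)/(p(1-q))$ at level $1$. The optimal solution contributes $1/\beta$ at each level $\ell<L$, and $1/(p(1-p))$ at level $L$. Since $p+(1-p)/K=\rho$, we obtain (9). This proves Proposition 4.

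Letting $L\to\infty$ in (9) shows that $\mathrm{PoA}_N\le\rho$, using only the instances described in Theorem 3.

For the converse, take any Bayes–Nash equilibrium. Apply (8) to each user conditionally on its type, take expectations, and sum over the users. By (4),
$$\beta\,\mathbb E\Big[\sum_nU_n(x_n)\Big]+2q\,\mathbb E[B]\ \ge\ \beta\rho\,\mathbb E\Big[\sum_nU_n(z_n)\Big]+2q\,\mathbb E[B].$$
Since $\mathbb E[B]<\infty$, the efficiency is at least $\rho$. ∎

### F. Proof of Theorem 4

Every Bayes–Nash equilibrium is a coarse correlated equilibrium, which gives the upper bound. For the lower bound, put
$$\varepsilon=\frac2N-\frac1{N^2},\qquad \bar\rho=\frac2{\sqrt N}-\frac3N+\frac1{N^2},\qquad T(z)=\frac{1-z}{N^2}+\frac zN .$$
Then $\varepsilon+\bar\rho=2/\sqrt N-1/N\le1$, and $\sum_nT(z_n)=\varepsilon$.

Consider the identity $f^2(1-\xi)-\xi(2f-f^2-\xi)=(f-\xi)^2$. Taking $f=1/N$ and $f=1/\sqrt N$ gives
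$$\xi(\varepsilon-\xi)\le\frac{1-\xi}{N^2},\qquad \xi(\varepsilon+\bar\rho-\xi)\le\frac{1-\xi}{N}.\tag{17}$$

Fix a realization and a user, and let $V=U(1)$. We claim that replacing the user's bid by $\varepsilon V$ gives it a payoff of at least
$$\bar\rho\,U(z)-T(z)B/\varepsilon,\tag{18}$$
where $B$ is the total of the original bids. This is clear if $V=0$. If $V>0$ and $B=0$, the payoff is $(1-\varepsilon)V\ge\bar\rho\,U(z)$.

Otherwise, the new rate is at least $\xi=\varepsilon V/(\varepsilon V+B)\in(0,1)$. By (2) and $V=\int\kappa\,d\nu$,
$$U(\xi)-\bar\rho\,U(z)\ \ge\ V\inf_{0<\kappa\le1}\frac{\min(\xi,\kappa)-\bar\rho\min(z,\kappa)}{\kappa}.$$
The ratio is constant near zero and piecewise affine in $1/\kappa$, with breakpoints $\xi$ and $z$. Its infimum is therefore at least one of the numbers $h$ listed below. Since $V=B\xi/(\varepsilon(1-\xi))$, it suffices for (18) to check $\xi(\varepsilon-h)\le(1-\xi)T(z)$ for each of them.

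- For $h=1-\bar\rho$, the left side is non-positive.
- For $h=\xi-\bar\rho z$, combine the two inequalities in (17) with weights $1-z$ and $z$.
- For $h=\xi/z-\bar\rho$, which arises only when $\xi<z$, apply the second inequality in (17) to $\xi/z$. This gives $\xi(\varepsilon-h)\le z(1-\xi/z)/N\le(1-\xi)T(z)$.

Summing (18) over the users and using the equilibrium condition, we get
$$\mathbb E\Big[\sum_nU_n(x_n)\Big]-\mathbb E[B]\ \ge\ \bar\rho\,\mathbb E\Big[\sum_nU_n(z_n)\Big]-\mathbb E[B].$$
The deviation to a zero bid shows that $\mathbb E[B]$ is finite, so it can be cancelled. ∎

### G. Proof of Theorem 5

Use the ladder prior with $K=\sqrt N$, and let type $j$ bid $K^j$. At the bid vector $(K,1,\dots,1)$, let $h$ be the rate of the high bidder. Let $g_{\mathrm H}$ and $g_{\mathrm L}$ be the derivatives of a high and a low bidder's rates with respect to their own bids. At level $\ell$, scale invariance gives the same rates and divides both derivatives by $K^{\ell-1}$.

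Define each slope as the reciprocal of that type's expected derivative. The odds computed in Appendix E give
$$\gamma_0=\frac1{g_{\mathrm L}},\qquad \gamma_j=gK^j\quad(1\le j<L),\qquad \gamma_L=\frac{K^{L-1}}{g_{\mathrm H}},$$
where $g=(K+N-1)/(K^2g_{\mathrm H}+(N-1)g_{\mathrm L})$. Every type satisfies its first-order condition. By concavity, the bids form a Bayes–Nash equilibrium.

Give level $\ell$ the weight $K^{-\ell}$. Each of the levels $2,\dots,L-1$ contributes $g$ to the optimum and at most $g\,(h+(1-h)/K)$ to the equilibrium. For $L\ge3$, the contributions of levels $1$ and $L$ do not depend on $L$. Letting $L\to\infty$ bounds the worst-case efficiency by $h+(1-h)/K$.

Finally, concavity and symmetry give $h\le K\,\tau_1(1,\dots,1)\le K/N$. Hence
$$h+\frac{1-h}K\ \le\ \frac KN+\frac1K-\frac1N=\frac2{\sqrt N}-\frac1N .\qquad∎$$
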